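# Right coideal subalgebras of affine quantum Borel algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the right coideal subalgebras containing the coradical in the quantum Borel algebra of every affine Kac–Moody algebra, twisted or untwisted, over any field, when the parameter is not a root of unity. The Weyl group, which gives the answer in finite type, is replaced by biclosed sets of roots together with a Hopf subalgebra of an imaginary part. We also remove the homogeneity hypothesis from Kharchenko's theorem on $u_q^+(\mathfrak{so}_{2n+1})$ when $q$ has order greater than $6$, and show that this bound is sharp.

## 1. Introduction

### Known results

Kharchenko [K1] classified the right coideal subalgebras containing the coradical in the quantum Borel algebra of type $B_n$. There are $(2n)!!$ of them. At a root of unity of order $t>4$, his theorem covers the homogeneous ones. Types $A_n$ and $G_2$ are treated in [KL] and [P].

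Heckenberger and Schneider [HS] proved Kharchenko's conjecture that in every finite type these subalgebras correspond bijectively to the Weyl group. For infinite Weyl groups their construction gives only an injection. Heckenberger and Kolb weakened the hypothesis on the coradical [HK1] and passed to the full quantum group [HK2], both in finite type. To my knowledge, no classification was known in any affine type, including $\widehat{\mathfrak{sl}}_2$.

### Setting

Let $k$ be a field and let $v\in k^\times$ not be a root of unity. Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with simple roots $\alpha_i$, root lattice $Q\supset Q_+$, Weyl group $W$ and set of **real** roots $\Phi\supset\Phi^+$. Normalize the invariant form so that $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$.

Let $R$ be the algebra generated by the $E_i$ subject to the quantum Serre relations. It carries Lusztig's twisted coproduct $\Delta x=\sum x_1\otimes x_2$, for which the $E_i$ are primitive [L, §1.2]. The quantum Borel algebra is $R\#kG$, with coproduct $x\mapsto\sum x_1K_{|x_2|}\otimes x_2$. Here $|x|$ denotes the degree, and $kG$ is the usual Cartan part, including the degree operators.

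A right coideal subalgebra $C\supseteq kG$ is a $kG$-comodule, so $C=(C\cap R)\,kG$. The algebra $C\cap R$ is $G$-stable, hence $Q$-graded. The problem is therefore to classify the

> **coideal subalgebras** of $R$: the $Q$-graded unital subalgebras $A$ with $\Delta A\subseteq A\otimes R$.

The multiparameter algebras of [K1], with $q=v^2$, are cocycle twists of $R$. Twisting only rescales homogeneous components of the product and coproduct. So the same classification describes their homogeneous right coideal subalgebras containing the coradical.

Define integers $m_A(\beta)$ and a set $B(A)$ by
$$\operatorname{ch}A=\sum_\beta(\dim A_\beta)X^\beta=\prod_{\beta\in Q_+\setminus0}(1-X^\beta)^{-m_A(\beta)},\qquad B(A)=\{\beta\in\Phi^+: m_A(\beta)=1\}.$$
A subset of $\Phi^+$ is *closed* if it contains every real root that is a positive linear combination of two of its elements. It is *biclosed* if it and its complement are closed.

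For $w\in W$, let $R[w]$ be the coideal subalgebra whose set $B$ is the inversion set $\Phi^+\cap-w\Phi^+$. Let $R[w]^\vee$ be the one whose set is the complement. Both exist and are unique (Lemma 9).

### New results

**Theorem A.** *For every symmetrizable $\mathfrak g$ and every coideal subalgebra $A\subseteq R$, the set $B(A)$ is biclosed.*

Now let $\mathfrak g$ be affine, with null root $\delta$. The root hyperplanes divide $\{\theta\in\operatorname{Hom}(Q,\mathbb R):\theta(\delta)=0\}$ into finitely many relatively open *faces*, including $\{0\}$. For each face $F$, fix $\theta\in F$ and write
$$\Phi\cap\ker\theta=\Psi_1\sqcup\dots\sqcup\Psi_s\qquad(s\ge0),$$
where the $\Psi_c$ are mutually orthogonal irreducible affine root systems, with Weyl groups $W_c$. Let $U_F$ be the largest graded right coideal of $R$ whose nonzero degrees all satisfy $\theta>0$.

**Theorem B.** *Let $\mathfrak g$ be affine. For each face $F$ there are pairwise commuting graded subalgebras $N_1,\dots,N_s,Z_F$ of $R$, constructed in §5, such that the following hold.*

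1. *$N_c$ is the positive part of the quantum affine algebra with real roots $\Psi_c$. The algebra $Z_F$ is a commutative and cocommutative Hopf algebra under a truncation of $\Delta$, and*
$$\operatorname{ch}Z_F=\prod_{n\ge1}(1-X^{n\delta})^{-d_F(n)},\qquad d_F(n)=\operatorname{mult}_{\mathfrak g}(n\delta)-\sum_c\operatorname{mult}_{\Psi_c}(n\delta).$$
*If $\mathfrak g$ is untwisted, then $d_F(n)=\dim F$.*

2. *The coideal subalgebras of $R$ are exactly the products*
$$D\cdot A_1\cdots A_s\cdot U_F,$$
*where $F$ is a face, $D$ is a graded Hopf subalgebra of $Z_F$, and each $A_c$ is $N_c[w_c]$ or $N_c[w_c]^\vee$ with $w_c\in W_c$. Each coideal subalgebra occurs once.*

3. *Every biclosed set equals $B(A)$ for some $A$. If $\operatorname{char}k=0$, the $A$ with a given biclosed set correspond bijectively to the sequences $(V_n)_{n\ge1}$ of arbitrary subspaces $V_n\subseteq k^{d_F(n)}$, where $F$ is the face determined by that set.*

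For $\widehat{\mathfrak{sl}}_2$, the list consists of the $R[w]$, the $R[w]^\vee$, and two families indexed by all subsets of $\mathbb Z_{>0}$. In untwisted types of higher rank there are continuous families with the same character, which never happens in finite type.

**Theorem C.** *If $q$ has finite order $t>6$, every right coideal subalgebra of Kharchenko's multiparameter algebra $u_q^+(\mathfrak{so}_{2n+1})$ that contains the coradical is homogeneous. Hence there are exactly $(2n)!!$ of them. There are counterexamples for $t=5$ and for $t=6$.*

No classification is claimed in indefinite type.

### Method

We restrict a coideal subalgebra to a linear subspace of degrees while keeping control of its character. For the ambient bialgebra, such Harder–Narasimhan factorizations are known; see [Ba], and [N] for slope subalgebras. We need them for arbitrary coideal subalgebras. The leading-term argument that provides this (Lemma 2) is modelled on Kharchenko's PBW theorem [K2].

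Beyond standard theory, Theorems A and B use three published results, from [HS], [BS] and [BN]. Each is stated where it is needed.

## 2. Slices

Fix a bicharacter $\chi:Q\times Q\to k^\times$. A *bialgebra* will mean a $Q_+$-graded algebra and coalgebra $H$, with finite-dimensional components and $H_0=k$, such that
$$\Delta(xy)=\sum\chi(|x_2|,|y_1|)\,x_1y_1\otimes x_2y_2 .$$
It has an antipode, and its graded dual $H^*$ is a bialgebra for the transposed bicharacter. Coideal subalgebras are defined as for $R$, and $A^+$ denotes the augmentation ideal. Notation such as $H_{\theta>0}$ means the sum of the components whose degrees satisfy the condition.

We use three elementary facts about the exponents $m(\beta)$ of a series with constant term $1$.

- They add when series are multiplied.
- $m(\beta)$ is the coefficient of $X^\beta$ plus a function of the coefficients of smaller height.
- A series is supported in a submonoid of $Q_+$ if and only if its exponents are.

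The first lemma is the standard Milnor–Moore freeness argument.

**Lemma 1.** *Let $A\subseteq H$ be a coideal subalgebra. Then $A^\vee=(A^+H)^\perp$ is a coideal subalgebra of $H^*$, and it is the largest graded right coideal orthogonal to $A^+$. Moreover $m_A+m_{A^\vee}=m_H$ and $A^{\vee\vee}=A$.*

*Proof.* The space $A^+H$ is a coideal and is the smallest right ideal containing $A^+$. Dualizing gives the first assertion.

Lift a homogeneous basis $\bar h_j$ of $\bar H=H/A^+H$ to homogeneous elements $h_j$. By induction on height, $H=\sum Ah_j$. For homogeneous $a\in A$, the image of $\Delta(ah_j)$ in $\bar H\otimes H$ is $\chi(|a|,|h_j|)\,\bar h_j\otimes a$ plus terms whose first factor has smaller height. Hence $H$ is free over $A$ on the $h_j$, which gives the formula for the exponents.

Finally $A\subseteq A^{\vee\vee}$ by the first assertion, and the two have the same character. ∎

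**Lemma 2.** *Let $\prec$ be a total group order on $Q$, and consider the projections*
$$\pi_+:H\to C_+=H/HH_{\prec0},\qquad \pi_-:H\to C_-=H/H_{\succ0}H .$$
*For every coideal subalgebra $A$,*
$$\operatorname{ch}\pi_-(A)=\prod_{\beta\prec0}(1-X^\beta)^{-m_A(\beta)}.$$

*Proof.* Choose homogeneous elements $a_i$ and $b_j$ lifting bases of $C_+$ and $C_-$. Do this so that certain subfamilies, called *distinguished*, lie in $A$ and lift bases of $\pi_+(A)$ and $\pi_-(A)$.

First, the products $a_ib_j$ span $H$. Fix a total degree, and consider a product $xy$ of homogeneous elements. If $x\in\ker\pi_+$ or $y\in\ker\pi_-$, then $xy$ is a sum of products $x'y'$ with $|x'|\succ|x|$. Only finitely many degrees $|x|$ occur, so downward induction on $|x|$ proves the claim.

Next we compute leading terms of coproducts. A nonzero term of $(\pi_+\otimes\pi_-)\Delta(ab)$ has $|b_1|\succeq0$ and $|a_2|\preceq0$. Its degree in $C_+$ is therefore
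$$|a|-|a_2|+|b_1|\succeq|a|,$$
and the only term with equality is $\pi_+(a)\otimes\pi_-(b)$. Likewise, a nonzero term of $(\pi_-\otimes\pi_+)\Delta(ab)$ has $|a_1|\preceq0$ and $|b_2|\succeq0$. Its degree in $C_+$ is $\succeq|a|$, and the only term with equality is $\chi(|a|,|b|)\,\pi_-(b)\otimes\pi_+(a)$.

Let $x=\sum c_{ij}a_ib_j$ be a nontrivial homogeneous combination, and let $\gamma$ be the least $|a_i|$ that occurs. Put
$$y=\sum_{|a_i|=\gamma}c_{ij}\,\pi_+(a_i)\otimes\pi_-(b_j)\ne0 .$$
Then $y$ is a component of $(\pi_+\otimes\pi_-)\Delta x$, so $x\neq0$. Thus the $a_ib_j$ form a basis of $H$.

A nonzero multiple of the flip of $y$ is also a component of $(\pi_-\otimes\pi_+)\Delta x$. If $x\in A$, then $\Delta x\in A\otimes H$, and the two descriptions give $y\in\pi_+(A)\otimes\pi_-(A)$. Now take any homogeneous element of $A$ and subtract its terms with both factors distinguished. By what we just showed, the remainder is zero.

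Hence $\operatorname{ch}A=\operatorname{ch}\pi_+(A)\operatorname{ch}\pi_-(A)$. The two factors are supported in degrees $\succeq0$ and $\preceq0$ respectively, and the formula follows. ∎

For an additive map $\theta:Q\to\mathbb R$, define the **slices**
$$\pi_\theta:H\to H^\theta=H/(H_{\theta>0}H+H_{\theta<0}),\qquad A^\theta=\pi_\theta(A).$$

**Proposition 3.** *$H^\theta$ is a quotient algebra of $H_{\theta=0}$ and a quotient coalgebra of $H$, and it is a bialgebra. The space $A^\theta$ is a coideal subalgebra of it, and*
$$m_{A^\theta}(\beta)=\begin{cases}m_A(\beta)&\text{if }\theta(\beta)=0,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The space $H_{\theta>0}H\cap H_{\theta=0}$ is a two-sided ideal of $H_{\theta=0}$.

A nonzero term of $(\pi_\theta\otimes\pi_\theta)\Delta(xy)$ has $\theta(|x_1|)\le0$ and $\theta(|x_2|)\le0$. There is no such term if $\theta(|x|)>0$, so $\ker\pi_\theta$ is a coideal. If $x,y\in H_{\theta=0}$, only terms with all four factors in $H_{\theta=0}$ survive. This gives the bialgebra identity. It follows that $A^\theta=\pi_\theta(A_{\theta=0})$ is a coideal subalgebra.

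Order $Q$ first by $\theta$, then by minus the height, then lexicographically. An element of $Q_+$ is then $\succ0$ exactly when $\theta>0$ on it. So $A^\theta$ is the part of $\pi_-(A)$ in degrees with $\theta=0$, and Lemma 2 gives the formula. ∎

A bialgebra map $\varphi$ induces a map $\varphi^\theta$ of slices, with $\varphi^\theta(A^\theta)=\varphi(A)^\theta$. For each line $\mathbb Q\beta$, fix a $\theta$ with kernel $Q\cap\mathbb Q\beta$, and call the result the slice *along* $\beta$.

**Lemma 4.** *Suppose that $x\in H_\beta\setminus A$ satisfies $\Delta x-x\otimes1\in A\otimes H$. If $\theta(\beta)=0$, then $\pi_\theta(x)\notin A^\theta$.*

*Proof.* The algebra $A'$ generated by $A$ and $x$ is a coideal subalgebra. It agrees with $A$ in heights below that of $\beta$, and $A'_\beta=A_\beta\oplus kx$. So the exponents of smaller height agree, and $m_{A'}(\beta)=m_A(\beta)+1$. Proposition 3 gives $\dim(A'^\theta)_\beta=\dim(A^\theta)_\beta+1$. ∎

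## 3. Real roots

In §§3–5 we take $\chi(\alpha,\beta)=v^{(\alpha,\beta)}$, and we call $(\beta,\beta)$ the *norm* of $\beta$. Call a bialgebra $H$ *regular* if, for every $\beta$ of positive norm, either $m_H(\beta)=0$, or $m_H(\beta)=1$ and $\beta\in\Phi^+$.

**Lemma 5.** *Let $H$ be regular and let $A\subseteq A'$ be coideal subalgebras.*

1. *If $\beta$ has positive norm, then $0\le m_A(\beta)\le m_{A'}(\beta)\le m_H(\beta)$.*
2. *$B(A^\vee)=B(H)\setminus B(A)$.*
3. *If $\varphi:H\to H'$ is a surjection of regular bialgebras, then $B(\varphi(A))=B(A)\cap B(H')$.*

*Proof.* By Proposition 3, the slice of $H$ along a vector of positive norm is either $k$ or has character $(1-X^\gamma)^{-1}$ with $\gamma\in B(H)$. In the second case, a nonzero element $e$ of degree $\gamma$ is primitive. The coefficient of $e\otimes e^{j-1}$ in $\Delta e^j$ is
$$1+\chi(\gamma,\gamma)+\dots+\chi(\gamma,\gamma)^{j-1},\tag{1}$$
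which is nonzero. So the slice is the polynomial ring $k[e]$, and its only coideal subalgebras are $k$ and $k[e]$.

Proposition 3 now gives part 1, and Lemma 1 gives part 2. For part 3, note that $\varphi$ induces a surjection, hence an isomorphism, of the slices along each $\gamma\in B(H')$. ∎

**Lemma 6.** *Suppose that $H$ is generated by homogeneous primitive elements whose degrees have positive norm. Then the degree of every nonzero homogeneous primitive element has positive norm.*

*Proof.* The antipode satisfies $S(xy)=v^{(|x|,|y|)}S(y)S(x)$. On a product of generators of degrees $\gamma_1,\dots,\gamma_r$ with sum $\beta$, the map $S^2$ therefore acts by $v^{(\beta,\beta)-\sum(\gamma_j,\gamma_j)}$. If $(\beta,\beta)\le0$, none of these scalars is $1$. But $S^2$ fixes primitive elements. ∎

The next lemma is the quantum Gabber–Kac theorem; compare [L, 33.1.3] and [T]. We recall the usual argument, since we need the Serre presentation for arbitrary $k$ and $v$. Let $\mathbf f_k$ be the specialization of Lusztig's integral form at $v$.

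**Lemma 7.** *$R=\mathbf f_k$, and Lusztig's bilinear form identifies $R$ with $R^*$. In particular $m_R(\beta)=\operatorname{mult}_{\mathfrak g}\beta$, and $R$ is regular.*

*Proof.* There are surjections $R\to\mathbf f_k\to\bar R$, where $\bar R$ is the quotient by the radical of the form. The algebra $\mathbf f_k$ has the classical character [L, 14.4.3, 33.1.3]. So it suffices to show that the kernel $J$ of $R\to\bar R$ is zero.

Otherwise, let $\beta$ be a degree of least height in $J$. Then $J_\beta$ consists of primitive elements, so $(\beta,\beta)>0$ by Lemma 6.

For $Y=R$ or $\bar R$, the parabolic Verma module $Y/YE_i$ of lowest weight $0$ is integrable over the $i$-th quantum $\mathfrak{sl}_2$, by the Serre relations. Its character $(1-X^{\alpha_i})\operatorname{ch}Y$ is thus $s_i$-invariant. Hence so is $(1-X^{\alpha_i})\operatorname{ch}J$, in which $X^\beta$ is a term of least height. This forces $(\alpha_i,\beta)\le0$ for all $i$. So $(\beta,\beta)\le0$, a contradiction. ∎

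We now study the slice $R^\theta$ in two situations:

- **(i)** $\ker\theta$ has rank two and contains two independent real roots;
- **(ii)** $\mathfrak g$ is affine and $\theta(\delta)=0$.

Let $\Gamma\subseteq\Phi^+$ be the base of the root subsystem $\Psi=\Phi\cap\ker\theta$; see [BS, §2] for these standard notions. In case (i), $\Gamma=\{\gamma_1,\gamma_2\}$ with $(\gamma_1,\gamma_2)\le0$. In case (ii), $\Gamma=\bigsqcup\Gamma_c$. Each $\Gamma_c$ is linearly independent and has at least two elements, and $\delta$ is a combination of $\Gamma_c$ with all coefficients positive.

Let $N$ be the algebra defined like $R$ from the Cartan datum $\Gamma$, graded by $Q$. It is regular, with $B(N)=\Psi^+=B(R^\theta)$. In case (ii), $N=N_1\otimes\dots\otimes N_s$.

**Lemma 8.** *In both cases, the spaces $(R^\theta)_\gamma$ with $\gamma\in\Gamma$ are one-dimensional. They generate a subbialgebra isomorphic to $N$, and there is a bialgebra retraction $\kappa:R^\theta\to N$.*

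*Proof.* Put $H=R^\theta$. We first check that no $\gamma\in\Gamma$ is a sum of two nonzero degrees of $H$.

In case (i), all positive roots in the plane lie in the cone spanned by $\Gamma$. For imaginary roots this holds because $a\gamma_1+b\gamma_2$ has positive norm when $ab<0$. Each $\gamma_j$ spans an extreme ray of the cone and is indivisible in $Q$, which proves the claim.

In case (ii), the degrees of $H$ lie in $\mathbb N\Gamma+\mathbb N\delta$. Suppose that $\gamma\in\Gamma_1$ equals $\sum\mu_c+n\delta$, with $\mu_c\in\mathbb N\Gamma_c$ and $n\ge0$. For $c\ne1$, pairing with $\mu_c$ gives $(\mu_c,\mu_c)=0$, so $\mu_c\in\mathbb N\delta$. Comparing coefficients in $\Gamma_1$ now gives $n=0$, $\mu_c=0$ for $c\ne1$, and $\mu_1=\gamma$. This proves the claim.

Thus $H_\gamma=ke_\gamma$ and $H^*_\gamma=kf_\gamma$, where $e_\gamma$ and $f_\gamma$ are primitive and $f_\gamma(e_\gamma)=1$. Let $H'\subseteq H$ and $H''\subseteq H^*$ be the subbialgebras they generate. The pairing between words in the $e_\gamma$ and words in the $f_\gamma$ is Lusztig's form. By Lemma 7, both $H'$ and $H''$ therefore map onto $N$.

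Suppose that $H'\to N$ has a nonzero kernel, and let $\beta$ be a degree of least height in it. The kernel in this degree consists of primitive elements, so $\beta$ has positive norm by Lemma 6. But then
$$m_{H'}(\beta)>m_N(\beta)=m_H(\beta),$$
contradicting Lemma 5. So $H'\cong N$, and likewise $H''\cong N$. The pairing between $H'$ and $H''$ is thus perfect. The transpose of the inclusion $H''\subseteq H^*$ is the required retraction. ∎

## 4. Proof of Theorem A

We use the reflection theorem of Heckenberger and Schneider. In our situation their reflected Nichols algebra has the same braiding matrix as $R$, so it is again $R$.

> **Reflection theorem** [HS, §5]. For each $i$ there is a bijection $A\mapsto A'$ from the coideal subalgebras of $R$ containing $E_i$ onto those not containing $E_i$, such that $\operatorname{ch}A=(1-X^{\alpha_i})^{-1}s_i(\operatorname{ch}A')$.

As in [BS, §2], put
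$$T(A)=B(A)\cup-(\Phi^+\setminus B(A)).$$
The bijection and its inverse form an involution $\sigma_i$ of the set of all coideal subalgebras of $R$. By the character formula and Lemma 5,
$$T(\sigma_iA)=s_iT(A),\qquad T(A^\vee)=-T(A).\tag{2}$$

**Lemma 9.** *Each inversion set, and each complement of an inversion set, equals $B(A)$ for exactly one coideal subalgebra $A$ of $R$.*

*Proof.* These are the cases $T(A)=\mp w\Phi^+$. By (2), it suffices to consider $T(A)=\Phi^+$. Then $A$ contains every $E_i$, so $A=R$. ∎

*Proof of Theorem A.* Choose a plane spanned by real roots, and take $\theta$, $\Psi$ and $\gamma_1,\gamma_2$ as in case (i). We must show that $B(A)\cap\Psi^+$ is an initial or final segment of $\Psi^+$ in angular order. Write $T=T(A)$.

Suppose that $\gamma_1,\gamma_2\in T$. By Proposition 3, $A^\theta$ contains $e_{\gamma_1}$ and $e_{\gamma_2}$, so it contains $N$. By Lemma 5, $T\cap\Psi=\Psi^+$.

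Let $r_1,r_2$ be the reflections in $\gamma_1,\gamma_2$, and let $w\in\langle r_1,r_2\rangle$. By (2), the preceding paragraph applies to $\pm w^{-1}T$. So if $T$ contains both or neither of $w\gamma_1$ and $w\gamma_2$, then $T\cap\Psi=\pm w\Psi^+$, and we are done.

Otherwise, $T$ contains exactly one of $w\gamma_1,w\gamma_2$ for every such $w$. Say $\gamma_1\in T$. Since $T$ also contains exactly one of each pair of opposite roots, induction gives
$$\gamma_1,\ r_1\gamma_2,\ r_1r_2\gamma_1,\dots\in T,\qquad \gamma_2,\ r_2\gamma_1,\ r_2r_1\gamma_2,\dots\notin T.$$
These sequences list $\Psi^+$ from its two ends. If $\Psi$ is finite they overlap, which is impossible. If $\Psi$ is infinite they partition $\Psi^+$ into an initial and a final segment. ∎

In finite type every biclosed set is an inversion set. So Theorem A and Lemma 9 contain the known bijection with $W$.

## 5. Proof of Theorem B

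Let $\mathfrak g$ be affine. We need two further published results.

> **Biclosed sets** (Barkley–Speyer [BS, Theorem 1.1]; found independently by Dyer). The biclosed subsets of $\Phi^+$ are exactly the sets
> $$\{\beta\in\Phi^+:\theta(\beta)>0\}\sqcup B_1\sqcup\dots\sqcup B_s,\tag{3}$$
> where $\theta$ lies in a face $F$, and each $B_c$ is an inversion set of $W_c$ or the complement of one in $\Psi_c^+$. The set determines $F$ and the $B_c$.

This is stated in [BS] for untwisted types. Rescaling the roots by positive numbers identifies a twisted real root system with an untwisted one, and does not affect the statement.

> **Affine PBW basis** (Beck–Nakajima [BN, §3]). In every affine type, Lusztig's integral form has a basis of products $E_+E_{\rm im}E_-$. Here $E_+$ and $E_-$ are monomials in divided powers of real root vectors whose roots are, modulo $\mathbb Q\delta$, positive and negative respectively. The elements $E_{\rm im}$ have degrees in $\mathbb N\delta$ and commute with each other.

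Fix $\eta:Q\to\mathbb R$ with kernel $\mathbb Z\delta$ that is positive on the positive roots of the underlying finite root system. Then $\pi_\eta$ kills $E_+E_{\rm im}E_-$ unless $E_+=E_-=1$. By Lemma 7,
$$R^\eta\text{ is commutative.}\tag{4}$$

### Lifting from a slice

Fix $\theta$ in a face $F$, and write $U=U_F$. Let $P$ be the largest graded right coideal of $R$ supported in degrees with $\theta\ge0$. Products of graded right coideals are right coideals, so $P$ and $U$ are coideal subalgebras. Under $R=R^*$,
$$P=(R_{\theta<0}R)^\perp,\qquad U=(R^+_{\theta\le0}R)^\perp .$$
Apply Lemma 2 to $A=H=R$, ordering $Q$ first by $-\theta$ and then by $\mp$ the height. It shows that $m_P$ and $m_U$ are the restrictions of $m_R$ to $\{\theta\ge0\}$ and $\{\theta>0\}$.

Put $L=L_\theta=P_{\theta=0}$. By Proposition 3, the three spaces $L$, $\pi_\theta(L)=P^\theta$ and $R^\theta$ have the same character. Hence $\pi_\theta:L\to R^\theta$ is an algebra isomorphism. We use it to regard $R^\theta$, and so the $N_c$, as subalgebras of $R$. Write $\Delta_L$ for the resulting coproduct on $L$.

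**Lemma 10.** *The map $M\mapsto MU$ is a bijection from the coideal subalgebras of $(L,\Delta_L)$ onto the coideal subalgebras $A$ of $R$ such that $m_A=m_R$ on $\{\theta>0\}$ and $m_A=0$ on $\{\theta<0\}$. Its inverse is $A\mapsto A^\theta$.*

*Proof.* On $P$, the map $\pi_\theta$ is the graded projection onto $L$, which is an algebra map. So
$$\rho=(\pi_\theta\otimes\mathrm{id})\Delta:P\to L\otimes R$$
is multiplicative for the twisted product. By coassociativity, the second tensor factors of $\rho(P)$ span a right coideal. It is supported in $\{\theta\ge0\}$, so $\rho(P)\subseteq L\otimes P$. In particular $\rho|_L=\Delta_L$.

For $u\in U$ we have $\rho(u)=1\otimes u$. Hence $\rho(zu)=\Delta_L(z)(1\otimes u)$ for $z\in L$. Considering first factors of maximal height shows that multiplication $L\otimes U\to P$ is injective. It is bijective by comparison of characters, and it identifies $\rho$ with $\Delta_L\otimes\mathrm{id}$.

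For a coideal subalgebra $M$ of $L$, it follows that
$$MU=\rho^{-1}(M\otimes P).$$
The right side is a subalgebra because $\rho$ is multiplicative, and a right coideal by coassociativity. It has character $\operatorname{ch}M\operatorname{ch}U$ and slice $M$.

Conversely, let $A$ have the stated exponents. Then $A\subseteq P$ and $\rho(A)\subseteq A^\theta\otimes P$, so $A\subseteq A^\theta U$. The characters agree by Proposition 3, so equality holds. ∎

### The structure of the slice

Let $Z=Z_F$ be the largest graded right coideal of $(L,\Delta_L)$ supported on $\mathbb N\delta$.

**Lemma 11.** *$Z$ is a commutative and cocommutative subbialgebra of $L$, and multiplication is an isomorphism of bialgebras*
$$Z\otimes N_1\otimes\dots\otimes N_s\cong L.$$

*Proof.* Use the notation from the proof of Lemma 8, and put $\partial_\gamma=(f_\gamma\otimes\mathrm{id})\Delta_L$.

*Decomposition.* The coideal subalgebra $(H'')^\vee=\bigcap_\gamma\ker\partial_\gamma$ has exponents $m_L-m_N$, so it is supported on $\mathbb N\delta$. Conversely, every $\partial_\gamma$ kills $Z$, because $Z_\gamma=0$. Hence $Z=(H'')^\vee$.

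We have
$$\partial_\gamma(xy)=\partial_\gamma(x)y+v^{(|x|,\gamma)}x\,\partial_\gamma(y),\qquad(\delta,\gamma)=0.$$
So for $z\in Z$, every $\partial_\gamma$ kills $ze_{\gamma'}-e_{\gamma'}z$. This commutator lies in $Z$ but has no component of degree in $\mathbb N\delta$, so it is zero. Thus $Z$ commutes with $N$.

Similarly, $(\mathrm{id}\otimes f_\gamma)\Delta_L$ maps $Z$ to $Z$ and lowers degrees by $\gamma$, so it vanishes on $Z$. By coassociativity, $(\mathrm{id}\otimes\partial_\gamma)\Delta_LZ=0$. Hence $\Delta_LZ\subseteq Z\otimes Z$.

For $x\in N$ and $z\in Z$ we have $(\kappa\otimes\mathrm{id})\Delta_L(xz)=\Delta_L(x)(1\otimes z)$. So multiplication $N\otimes Z\to L$ is injective, and it is bijective by comparison of characters. The bicharacter is trivial between distinct factors, so no twist occurs.

*Commutativity.* By Lemma 10, $A=ZU$ is a coideal subalgebra of $R$. Its part in degrees $\mathbb N\delta$ is $Z$, so $A^\eta=\pi_\eta(Z)$. Proposition 3 gives $\operatorname{ch}A^\eta=\operatorname{ch}Z$. Thus $\pi_\eta$ embeds the algebra $Z$ in $R^\eta$, which is commutative by (4).

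*Cocommutativity.* Under $R^*=R$, the dual of $R^\theta$ is $(\ker\pi_\theta)^\perp=L_{-\theta}$. Its product is that of $R$, and its coproduct is the part of $\Delta$ with both degrees in $\ker\theta$. So $L_\theta^*\cong L_{-\theta}$ as bialgebras. The tensor factor $Z^*$ of $L_{-\theta}$ is supported on $\mathbb N\delta$. It is therefore commutative, by the preceding paragraph applied to $-\theta$. ∎

**Lemma 12.** *Let $B_1,\dots,B_s$ be as in (3). Let $A_c\subseteq N_c$ be the coideal subalgebra with $B(A_c)=B_c$, given by Lemma 9. The coideal subalgebras $M$ of $L$ with $B(M)=\bigsqcup B_c$ are exactly the products $DA_1\cdots A_s$, with $D$ a graded Hopf subalgebra of $Z$.*

*Proof.* By Lemma 11, these products are coideal subalgebras with the required set of roots. Conversely, let $M$ be given, and put $A'=A_1\cdots A_s$.

Let $\kappa_c:L\to N_c$ be the projection. Lemmas 5 and 9 give $\kappa_c(M)=A_c$. Write $L=N_c\otimes Y$, where $Y$ is the product of the other factors. Applying $\kappa_c$ and the projection onto $Y$ to the two factors of $\Delta_Lx$ returns $x$. Hence $M\subseteq A_c\otimes Y$. Intersecting over $c$ gives $M\subseteq ZA'$.

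Next apply Lemma 5 to the restriction map $L^*\to N_c^*$. The image of $M^\vee$ has root set $\Psi_c^+\setminus B_c$, so it equals $A_c^\vee$ by Lemma 9. Thus $A_c$ is orthogonal to $(M^\vee)^+$, and Lemma 1 gives $A_c\subseteq M^{\vee\vee}=M$. So
$$A'\subseteq M\subseteq ZA'.$$

Write $x\in M$ as $\sum z_ja_j$, where $z_j\in Z$ and the $a_j$ form a homogeneous basis of $A'$. Take $a_j$ of maximal height with $z_j\ne0$, and a homogeneous $f\in N^*$ with $f(a_i)=\delta_{ij}$. Then
$$z_j=(\mathrm{id}\otimes f\kappa)\Delta_Lx\in M.$$
Subtracting $z_ja_j$ and repeating shows that $M=(M\cap Z)A'$.

Since $Z$ is cocommutative, the coideal subalgebra $M\cap Z$ is a subbialgebra. It is a Hopf subalgebra because it is graded and connected. ∎

### Conclusion

**Part 1** follows from Lemmas 7, 8 and 11. If $\mathfrak g$ is untwisted, each $\Psi_c$ is the untwisted affinization of a finite root system, with the same $\delta$. Every multiplicity of $n\delta$ is then the corresponding finite rank, so $d_F(n)=\dim F$.

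**Part 2.** Let $A$ be a coideal subalgebra. By Theorem A, $B(A)$ has the form (3). Every degree with $\theta\ne0$ has positive norm, so Lemma 5 shows that $A$ satisfies the conditions of Lemma 10. Hence $A=A^\theta U_F$, and Lemma 12 describes $A^\theta$.

Conversely, Lemmas 10 and 12 show that each listed product is a coideal subalgebra with root set (3). That set determines $F$ and the $A_c$, and $D=A\cap Z_F$. So there are no repetitions.

**Part 3.** Every set (3) has just been realized. In characteristic zero, the Milnor–Moore theorem gives $Z_F=\operatorname{Sym}(\mathfrak z)$, where $\mathfrak z$ is the space of primitive elements. Its graded Hopf subalgebras are the algebras $\operatorname{Sym}(V)$ for graded subspaces $V\subseteq\mathfrak z$. By part 1, $\dim\mathfrak z_{n\delta}=d_F(n)$. ∎

The inclusion order is also determined.

**Corollary 13.** *For coideal subalgebras of an affine $R$, we have $A\subseteq A'$ if and only if $B(A)\subseteq B(A')$ and $A^\eta\subseteq A'^\eta$.*

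*Proof.* The conditions are necessary by Lemma 5. If they hold, then along every line the slice of $A$ lies in that of $A'$. A homogeneous element of least height in $A\setminus A'$ would contradict Lemma 4 applied to $A'$. ∎

## 6. Proof of Theorem C

In [K1], the algebra $u_q^+(\mathfrak{so}_{2n+1})=H\#kG$ has generators $x_i,g_i$ with $x_ig_j=p_{ij}g_jx_i$. The parameters satisfy
$$p_{nn}=q,\qquad p_{ii}=q^2,\quad p_{i,i+1}p_{i+1,i}=q^{-2}\ \ (i<n),\qquad p_{ij}p_{ji}=1\ \ (|i-j|>1).$$
The algebra $H$ generated by the $x_i$ is a bialgebra in the sense of §2. Its bicharacter satisfies $\chi(\beta,\beta)=q^{-\|\beta\|^2}$, where short roots have $\|\beta\|^2=1$. By [K1, Proposition 4.5],
$$\operatorname{ch}H=\prod_{\beta\in\Phi^+}\frac{1-X^{h_\beta\beta}}{1-X^\beta},$$
where $h_\beta$ is the order of $\chi(\beta,\beta)$.

By Proposition 3 and formula (1), the slice along a positive root $\beta$ is $k[e]/(e^{h_\beta})$. Its primitive elements form the line $ke$, and its only coideal subalgebras are $k$ and itself. The slices along all other lines are $k$.

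Let $A_0$ be a graded coideal subalgebra of $H$. Suppose that $y\notin A_0$ is homogeneous and $\Delta y-y\otimes1\in A_0\otimes H$. By Lemma 4, the slice of $A_0$ along $|y|$ does not contain the image of $y$. That slice is therefore $k$, so the image of $y$ is a nonzero primitive element. Hence
$$|y|\text{ is a positive root.}\tag{5}$$

Now let $C\supseteq kG$ be any right coideal subalgebra, and put $A=C\cap H$. Then $C=A\,kG$, the algebra $A$ is $G$-stable, and $\Delta A\subseteq A\otimes H$. The span $A_0$ of the homogeneous elements of $A$ is a graded coideal subalgebra.

Suppose that $A\ne A_0$. Choose a $G$-eigenvector $x\in A\setminus A_0$ whose top height is as small as possible. Every element of $A$ of smaller top height lies in $A_0$, so
$$\Delta x-x\otimes1\in A_0\otimes H.$$
The same then holds for each homogeneous component of $x$.

At least two components of $x$ lie outside $A_0$. Indeed, a single such component would belong to $A$, and hence to $A_0$. By (5), the degrees of two such components are distinct positive roots $\beta$ and $\gamma$. They define the same character of $G$, so
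$$q^{\|\beta-\gamma\|^2}=1.$$
In type $B_n$ we have $1\le\|\beta-\gamma\|^2\le6$, which is impossible if $t>6$. So $C$ is homogeneous, and the count $(2n)!!$ follows from [K1].

For the counterexamples, take
$$t=5:\ (p_{ij})=\begin{pmatrix}q^2&q\\q^2&q\end{pmatrix},\qquad\quad t=6:\ (p_{ij})=\begin{pmatrix}q^2&q^2&1\\q^2&q^2&1\\1&q^{-2}&q\end{pmatrix}.$$
Both matrices satisfy the required relations. In each, the first two rows agree, so $x_1+x_2$ is a $G$-eigenvector. The subalgebra generated by $G$ and $x_1+x_2$ is a right coideal, and its part of height one is $kG\,(x_1+x_2)$. It does not contain $x_1$, so it is not homogeneous. ∎

## References

- **[Ba]** P. Baumann, *On Mirković–Vilonen polytopes*, arXiv:2401.10340.
- **[BN]** J. Beck, H. Nakajima, *Crystal bases and two-sided cells of quantum affine algebras*, Duke Math. J. 123 (2004); arXiv:math/0212253.
- **[BS]** G. Barkley, D. Speyer, *Combinatorial descriptions of biclosed sets in affine type*, arXiv:2207.05998.
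- **[HK1]** I. Heckenberger, S. Kolb, *Right coideal subalgebras of the Borel part of a quantized enveloping algebra*, arXiv:0910.3505.
- **[HK2]** I. Heckenberger, S. Kolb, *Homogeneous right coideal subalgebras of quantized enveloping algebras*, arXiv:1109.3986.
- **[HS]** I. Heckenberger, H.-J. Schneider, *Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid*, Israel J. Math. 197 (2013); arXiv:0909.0293.
- **[K1]** V. K. Kharchenko, *Right coideal subalgebras of $U_q^+(\mathfrak{so}_{2n+1})$*, J. Eur. Math. Soc. 13 (2011), 1677–1735; arXiv:0908.4235.
- **[K2]** V. K. Kharchenko, *PBW-bases of coideal subalgebras and a freeness theorem*, Trans. Amer. Math. Soc. 360 (2008).
- **[KL]** V. K. Kharchenko, A. V. Lara Sagahón, *Right coideal subalgebras in $U_q(\mathfrak{sl}_{n+1})$*, arXiv:0710.2143.
- **[L]** G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
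- **[N]** A. Neguț, *A new new coproduct on quantum loop algebras*, arXiv:2602.01130.
- **[P]** B. Pogorelsky, *Right coideal subalgebras of the quantum Borel algebra of type $G_2$*, arXiv:1001.1120.
- **[T]** T. Tanisaki, *Characters of integrable highest weight modules over a quantum group*, arXiv:1506.00826.
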